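\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\Acris}{A_{\mathrm{cris}}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Het}{H_{\textup{\'et}}}

\title[Kummer extensions of mildly ramified fields]{Cohomology of varieties over the maximal Kummer extension of a mildly ramified field}
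\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lombardo and Szamuely proved that the odd-degree \'etale cohomology with $\Q/\Z$-coefficients of a smooth projective variety has finitely many invariants over the maximal Kummer extension of a number field. We show that the number field can be replaced by any Galois extension of $\Q$ whose ramification indices $e_p$ are finite and satisfy $e_p=o(p)$, or by a finitely generated extension of such a field. The growth condition is optimal. The result follows from sharp bounds valid over arbitrary Galois extensions. In even degree we show that, over a finitely generated field, all invariant classes are defined over a single finite extension. This identifies a question of Lombardo and Szamuely with the Tate conjecture with $\Q/\Z$-coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field of characteristic $0$ with algebraic closure $\overline F$, and let $X$ be a smooth proper variety over $F$, always assumed geometrically connected. Write $\Xb$ for its base change to $\overline F$ and $G_M$ for $\Gal(\overline F|M)$. Let $F^\cyc$ be the field generated over $F$ by all roots of unity, and $F^\Kum\supset F^\cyc$ the field generated by all roots of all elements of $F$. We are concerned with the groups
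\[
\Het^i(\Xb,\Q/\Z(j))^{G_{F^\Kum}}.
\]
Up to isomorphism of abelian groups they do not depend on $j$. If $i=1$ and $X$ is the dual of an abelian variety $A$, one obtains the torsion subgroup of $A(F^\Kum)$.

When $F$ is a number field, Ribet \cite{Ribet} proved that $A(F^\cyc)$ has finite torsion, and R\"ossler and Szamuely \cite{RS} extended this to cohomology of any odd degree. Murotani and Ozeki \cite{MO} replaced $F^\cyc$ by large subfields of $F^\Kum$, and Lombardo and Szamuely \cite[Theorem 1.1]{LS} reached $F^\Kum$ itself.

Less is known for base fields of infinite degree. Murotani and Ozeki allow subfields of a finite extension of $\Q^\cyc$ with uniformly bounded ramification indices, but over the full Kummer extension they only treat one prime at a time \cite[Theorem 2.11]{MO}. The arguments of \cite[\S5]{LS} apply to $L^\cyc$ when $L$ is abelian of finite exponent over a number field. Steklov \cite{Steklov} treats Galois extensions of finitely generated fields whose abelianized Galois group has finite exponent; such extensions never contain all roots of unity.

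We show that a condition on ramification suffices, with no assumption on the degree, the Galois group or the residue fields. For a Galois extension $L$ of a number field $K$, let $e_p(L|K)$ be the least common multiple of the orders of the elements of all inertia subgroups of $\Gal(L|K)$ above the prime $p$. This is a supernatural number. For an algebraic extension $L|\Q$ with Galois closure $\widetilde L$ put $e_p(L):=e_p(\widetilde L|\Q)$; it divides the ramification index of $p$ in $\widetilde L$. Let $\Phi_d$ be the $d$-th cyclotomic polynomial.

\begin{definition}
An algebraic extension $L|\Q$ is \emph{mildly ramified} if the following hold:
\begin{enumerate}
\item[(R1)] For every prime $p$, the exponent of $p$ in $e_p(L)$ is finite.
\item[(R2)] For every $d\in\{1,2,4,8,\dots\}$, the integer $\Phi_d(p)/\gcd(\Phi_d(p),e_p(L))$ tends to infinity with $p$.
\end{enumerate}
\end{definition}

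This property is inherited by finite extensions. It holds whenever all $e_p(L)$ are finite and $e_p(L)=o(p)$. Examples are the maximal unramified extension of a number field and the compositum of all number fields of degree at most $n$. It also allows $e_p(L)$ to grow arbitrarily fast, for instance through powers of $p$.

\begin{theorem}\label{mainthm}
Let $F$ be a finitely generated extension of a mildly ramified field, and let $X$ be a smooth proper variety over $F$. Then $\Het^i(\Xb,\Q/\Z(j))^{G_{F^\Kum}}$ is finite for all odd $i$ and all $j$. In particular, every abelian variety over $F$ has finite torsion over $F^\Kum$.
\end{theorem}

We derive this from a quantitative statement in which the extension is unrestricted. For an integer $b\geq1$ let $w_b(L)$ be the least common multiple, again supernatural, of all $N$ with $[L(\mu_N):L]\leq b$.

\begin{theorem}\label{thm:bounds}
Let $X$ be a smooth proper variety over a number field $K$, let $i$ be odd, and assume that the $i$-th Betti number $b$ of $X$ is nonzero. There is an integer $c\geq1$ such that the following hold for every Galois extension $L|K$ and every prime $p$, where $H_p:=\Het^i(\Xb,\Q_p/\Z_p(j))^{G_{L^\Kum}}$.
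\begin{enumerate}
\item If the exponent $a$ of $p$ in $e_p(L|K)$ is finite, then $H_p$ is killed by $cp^{2a+2}$.
\item If $H_p\neq0$, then $\Phi_d(p)$ divides $c\,e_p(L|K)\,w_b(L)$ for some $d\in\{1,2,4,\dots\}$ with $d\leq b$.
\end{enumerate}
\end{theorem}

(If $b=0$, the whole group $\Het^i(\Xb,\Q/\Z(j))$ is finite.) Both theorems are sharp in the following sense.

\begin{prop}\label{prop:sharp} ${}$
\begin{enumerate}
\item Let $\Psi:[1,\infty)\to[1,\infty)$ be a nondecreasing function that is not $o(x)$. There is an algebraic extension $L|\Q$ with all $e_p(L)$ finite and $e_p(L)\leq\Psi(p)$ for large $p$, such that some elliptic curve over $\Q$ has infinite torsion over $L^\Kum$.
\item Theorem \ref{mainthm} becomes false, already for abelian varieties, if one omits \textup{(R1)} for any single $p$, or \textup{(R2)} for any single $d$.
\item The exponent $2a+2$ in Theorem \ref{thm:bounds} cannot be lowered for any $a$.
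\end{enumerate}
\end{prop}

Theorem \ref{thm:bounds} also shows how the finite groups of \cite{LS} grow along Galois extensions of the number field. The growth can be faster than any polynomial in the degree.

\begin{cor}\label{cor:growth}
For $X$, $K$ and $i$ as in Theorem \ref{thm:bounds} there is $C>0$ such that
\[
\log\#\Het^i(\Xb,\Q/\Z(j))^{G_{L^\Kum}}\leq n^{C/\log\log n}
\]
for all finite Galois extensions $L|K$ of degree $n\geq3$. For the elliptic curve $y^2=x^3+x$ over $\Q(\sqrt{-1})$ and $i=1$, the reverse inequality holds with a smaller $C>0$ for a sequence of Galois extensions of unbounded degree.
\end{cor}

In even degree cycle classes prevent finiteness. For odd $i$, Theorem \ref{mainthm} implies that all invariant classes are defined over one finite extension of $F$. In this form the theorem of \cite{LS} extends to even degrees.

\begin{theorem}\label{thm:even}
Let $L|\Q$ be an algebraic extension such that $\Gal(\widetilde L|\Q)$ has finite exponent, for example a number field. Let $X$ be a smooth proper variety over a finitely generated extension $F$ of $L$. For every $r\geq0$ there is a finite extension $F_1|F$ contained in $F^\Kum$ with
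\[
\Het^{2r}(\Xb,\Q/\Z(r))^{G_{F^\Kum}}=\Het^{2r}(\Xb,\Q/\Z(r))^{G_{F_1}}.
\]
\end{theorem}

Lombardo and Szamuely ask in \cite[\S1]{LS} whether the group on the left is finite modulo cycle classes. For an algebraic extension $M|F$ consider the cycle map
\[
\mathrm{cl}_M: CH^r(X_M)\otimes\Q/\Z\to\Het^{2r}(\Xb,\Q/\Z(r))^{G_M}.
\]

\begin{cor}\label{cor:tate}
Let $X$ be smooth and projective over a field $F$ finitely generated over $\Q$. Then $\mathrm{cl}_{F^\Kum}$ has finite cokernel if and only if $\mathrm{cl}_{F'}$ has finite cokernel for every finite extension $F'|F$ contained in $F^\Kum$. This is the case if $r=1$ and $X$ is an abelian variety or a K3 surface.
\end{cor}

The condition on the maps $\mathrm{cl}_{F'}$ is the Tate conjecture with $\Q/\Z$-coefficients, which implies the usual one for every prime. We do not prove it, so the question of \cite{LS} remains open in general. The corollary removes the infinite extension from the problem.

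Our arguments take place in the normal subgroup generated by the inertia groups above $p$. As in \cite{Ribet,RS,LS}, tame inertia weights are compared with Frobenius weights. The commutation relation in Kummer extensions was used for related purposes by Kubo and Taguchi \cite{KT} and in \cite{MO}. Since $\Gal(L|K)$ need not be solvable, we cannot reduce to abelian extensions as in \cite{LS}, and we make no use of the theorem of Serre and Wintenberger employed there.

Sections \ref{sec:local} and \ref{sec:lemmas} contain local and global preliminaries. Theorem \ref{thm:bounds} is proven in Section \ref{sec:bounds}, Theorem \ref{mainthm} in Section \ref{sec:main}, and the results in even degree in Section \ref{sec:even}. The last section deals with Proposition \ref{prop:sharp} and Corollary \ref{cor:growth}. Throughout, $\chi$, $\chi_p$ and $\bar\chi_p$ are the cyclotomic characters with values in $\widehat\Z^\times$, $\Z_p^\times$ and $\F_p^\times$, and $\chi_p$ has Hodge--Tate weight $1$.

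\section{On a theorem of Sen, modulo $p^2$}\label{sec:local}

Let $\mathcal W$ be the ring of Witt vectors of $\overline\F_p$, let $K_0$ be its fraction field and $I:=\Gal(\overline K_0|K_0)$. Thus $I$ is the inertia group of every finite unramified extension of $\Q_p$. Let $\mathbf C_p$ be the completion of $\overline K_0$, with valuation normalized by $\val(p)=1$.

For a Hodge--Tate representation $V$ of a $p$-adic field, the \emph{Hodge--Tate operator} on $V\otimes\mathbf C_p$ is multiplication by $m$ on the part of weight $m$. Sen \cite[Theorem 1]{Sen} showed that the Lie algebra of the image of inertia is the smallest $\Q_p$-subspace of $\End(V)$ whose $\mathbf C_p$-span contains this operator. To obtain bounds uniform in $p$ we need a weak analogue modulo $p^2$.

Fix $i\geq1$ and assume $p>2i+5$ in this section. By an \emph{FL lattice} we mean an $I$-stable lattice in a crystalline representation of $I$ with Hodge--Tate weights in $[0,i]$. An irreducible $\F_p$-representation of $I$ of dimension $d$ is given by a character $\theta_d^{a_0+a_1p+\dots+a_{d-1}p^{d-1}}$. Here $\theta_d:I\to\F_{p^d}^\times$ is a fundamental character of level $d$, and the digits $0\leq a_l\leq p-1$ are not all equal to $p-1$ \cite[\S1]{Serre}. The $a_l$ are its \emph{tame weights}. The tame weights of a finite $\Z_p[I]$-module are those of its composition factors, counted with multiplicity.

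We recall what we need from Fontaine--Laffaille theory (\cite[\S\S1--6]{FL}; see also \cite[\S3.1]{BM}, and \cite{Breuil} for lattices). Consider finitely generated $\mathcal W$-modules $N$ with a filtration by direct summands $N=\Fil^0\supset\dots\supset\Fil^{i+1}=0$ and semilinear maps $\varphi_m:\Fil^m\to N$ whose images generate $N$ and which satisfy $\varphi_m|_{\Fil^{m+1}}=p\varphi_{m+1}$. They form an abelian category whose morphisms are strict for the filtrations. Moreover:
\begin{itemize}
\item On objects of finite length, the functor $\mathbf T(N):=\Hom_{\Fil,\varphi}(N,\Acris\otimes\Q_p/\Z_p)$ is exact and fully faithful, and its essential image is stable under subquotients.
\item Every FL lattice $T$ is of the form $\Hom_{\Fil,\varphi}(N_T,\Acris)$ with $N_T$ free over $\mathcal W$, and $T/p^nT=\mathbf T(N_T/p^nN_T)$.
\item A simple object $N$ has an $\overline\F_p$-basis $(\omega_l)_{l\in\Z/d\Z}$ adapted to the filtration, with $\omega_l\in\Fil^{a_l}$ and $\varphi_{a_l}(\omega_l)=\omega_{l+1}$. The module $\mathbf T(N)$ is irreducible, with tame weights $a_l\in[0,i]$.
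\end{itemize}

\begin{lem}\label{lem:oneweight}
If all tame weights of a finite subquotient of an FL lattice equal $m$, then $I$ acts on it through $\chi_p^m$.
\end{lem}

\begin{proof}
By strictness, the corresponding object $N$ has $\Fil^m=N$ and $\Fil^{m+1}=0$. So $\varphi_m$ is bijective, and $N=\mathcal W\otimes_{\Z_p}N^{\varphi_m=1}$ because the residue field is algebraically closed. Hence $\mathbf T(N)$ is a sum of modules of the form $\Z/p^n\Z(m)$.
\end{proof}

\begin{lem}\label{lem:period}
Let $T$ be an FL lattice, $U\subset T/pT$ an $I$-stable subspace, and $m$ a tame weight of $U$. There are a nonzero $\Z_p$-linear $I$-equivariant map $\pi:T\to\mathbf C_p(m)$ and an element $x\in T$ with reduction in $U$ such that
\[
\val\pi(x)\leq\val\pi(x')+\frac i{p-1}\qquad\text{for all }x'\in T.
\]
\end{lem}

\begin{proof}
Write $U=\mathbf T(N)$ with $N$ a quotient of $N_T/pN_T$. Choose a simple subquotient $N''/N'$ of $N$ with a basis $(\omega_l)$ as above and $a_0=m$. Choose also a nonzero morphism $x_0:N''/N'\to\Acris/p$. By exactness $x_0$ is induced by an element of $U$, which we lift to $x\in T$. By strictness we may lift $\omega_0$ first to $\Fil^mN''$ and then to $\omega\in\Fil^mN_T$.

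Let $R=\varprojlim\mathcal O_{\mathbf C_p}/p$ be Fontaine's valuation ring and let $\xi=[p^\flat]-p$, whose image in $R$ has valuation $1$. Define $\pi(x')$ to be the class of $x'(\omega)$ in $\mathrm{gr}^m\Acris=\mathcal O_{\mathbf C_p}\xi^m\subset\mathbf C_p(m)$. It is enough to show that $\pi(x)/\xi^m$ has valuation at most $i/(p-1)$.

Recall that $\Acris/(p,\Fil^p)=R/\xi^p$, that $\xi^p=0$ in $\Acris/p$, that $\varphi_1(\xi)$ is a unit, and that $\varphi_a(\Fil^p)\subset p\Acris$ for $a\leq p-2$. Write $x_0(\omega_l)\equiv\xi^{a_l}y_l$ modulo $\Fil^p$ with $y_l\in R$. Then
\[
x_0(\omega_{l+1})=\varphi_1(\xi)^{a_l}y_l^p .
\]
If $\val y_l\geq1$ for some $l$, then $x_0(\omega_{l+1})=0$, and going round the cycle gives $x_0=0$. Thus $\val y_l<1$ for all $l$, and comparing valuations in $R/\xi^p$ yields $p\val y_l=a_{l+1}+\val y_{l+1}$. The largest of the numbers $\val y_l$ is therefore at most $i/(p-1)$. Finally, $\pi(x)/\xi^m$ and $y_0$ have the same image in $\mathcal O_{\mathbf C_p}/p=R/\xi$.
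\end{proof}

\begin{prop}\label{prop:local}
Let $T$, $T'$ be FL lattices, and let $H\subset I$ be the subgroup acting trivially on $T/pT$, $T'/pT'$ and $\mu_p$. For $\sigma\in H$ define $Y_\sigma\in\End(T/pT)$ and $y_\sigma\in\F_p$ by the congruences $\sigma|_T\equiv1+pY_\sigma$ and $\chi_p(\sigma)\equiv1+py_\sigma$ modulo $p^2$.
\begin{enumerate}
\item There is $\sigma\in H$ with $y_\sigma\neq0$.
\item Let $U\subset T/pT$ be an $I$-stable subspace and $Z_0$ a semisimple endomorphism of $U$ with $Y_\sigma|_U=y_\sigma Z_0$ for all $\sigma\in H$. Then every tame weight of $U$, read modulo $p$, is an eigenvalue of $Z_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $K_1$ be the fixed field of $H$ and $K_2:=K_1(\mu_{p^2})$. The field $K_1$ is cut out by the reduction of the FL lattice $T\oplus T'\oplus\Z_p(1)$. For such a field the ramification bound of Fontaine \cite{Fontaine} and Abrashkin \cite{Abrashkin} states that the different satisfies $\val\mathfrak D_{K_1|K_0}<1+i/(p-1)$. The different of $K_0(\mu_{p^2})|K_0$ has valuation $2-1/(p-1)$, whence
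\begin{equation}\label{eq:different}
\val\mathfrak D_{K_2|K_1}>1-\frac{i+1}{p-1}>0.
\end{equation}
In particular $[K_2:K_1]=p$, which is (1).

Let $m$ be a tame weight of $U$. Take $\pi$ and $x$ from Lemma \ref{lem:period} and extend $\pi$ linearly to $T\otimes\mathcal W$. Write $x$ as a sum of elements of $T\otimes\mathcal W$ whose reductions lie in eigenspaces of $Z_0$. One of the summands still satisfies the inequality of the lemma. We replace $x$ by it and call the corresponding eigenvalue $s\in\overline\F_p$. We shall prove that $s=m$.

Put $\alpha:=\pi(x)\in\mathbf C_p^\times$, so that $\pi(\sigma x)=\chi_p(\sigma)^m\sigma(\alpha)$. For $\sigma\in H$ we have $\sigma x\equiv(1+psy_\sigma)x$ modulo $p^2$. If $\kappa_\sigma\in\mathcal W$ lifts $(s-m)y_\sigma$, it follows that
\[
\val\left(\frac{\sigma(\alpha)}\alpha-1-p\kappa_\sigma\right)\geq2-\frac i{p-1}.
\]
When $\sigma$ fixes $K_2$ we may take $\kappa_\sigma=0$. By a theorem of Ax \cite{Ax}, if $\val(\sigma\alpha-\alpha)\geq A$ for all $\sigma$ fixing $K_2$, then there is $\beta\in K_2$ with $\val(\alpha-\beta)\geq A-p/(p-1)^2$. Setting $\delta:=(i+2)/(p-1)<1/2$, we find $\beta\in K_2$ with $\val(\beta/\alpha-1)\geq2-\delta$.

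Now pick $\sigma$ with $y_\sigma\neq0$. Then
\[
\sigma(\beta)/\beta=(1+p\kappa_\sigma)(1+\eta)\qquad\text{with }\eta\in K_2,\quad\val\eta\geq2-\delta.
\]
A uniformizer of $K_1$ has valuation at most $1/(p-1)$, so \eqref{eq:different} gives
\[
\val\mathrm{Tr}_{K_2|K_1}(\eta)\geq\val\eta+\val\mathfrak D_{K_2|K_1}-\frac1{p-1}>3-2\delta>2.
\]
The other elementary symmetric functions of the conjugates of $\eta$ have valuation at least $4-2\delta$. Hence $\val(N_{K_2|K_1}(1+\eta)-1)>2$. As $\sigma(\beta)/\beta$ has norm $1$, we obtain $\val((1+p\kappa_\sigma)^p-1)>2$. So $\kappa_\sigma$ is not a unit, and $s=m$.
\end{proof}

\section{Some lemmas on global Galois actions}\label{sec:lemmas}

The only property of $L^\Kum$ used in our bounds is the following standard relation (compare \cite{KT} and \cite[Proposition 2.1]{MO}).

\begin{lem}\label{lem:kummer}
Let $L$ be a field of characteristic $0$. For $g\in G_{L^\cyc}$ and $h\in G_L$ we have $hgh^{-1}g^{-\chi(h)}\in G_{L^\Kum}$. In particular, $L^\Kum|L^\cyc$ is abelian.
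\end{lem}

\begin{proof}
Suppose $\alpha^N\in L^\times$ and $g\alpha=\zeta\alpha$. As $h^{-1}\alpha/\alpha$ is a root of unity, we have $gh^{-1}\alpha=\zeta h^{-1}\alpha$. Hence $hgh^{-1}\alpha=\zeta^{\chi(h)}\alpha=g^{\chi(h)}\alpha$.
\end{proof}

For the rest of this section and the next, $X$ is smooth and proper over a number field $K$, and $i\geq1$ is a degree \emph{of either parity} with Betti number $b\geq1$. Put $V_p:=\Het^i(\Xb,\Q_p(i))$, let $T_p\subset V_p$ be the image of $\Het^i(\Xb,\Z_p(i))$, and let $\rho_p$ be the representation of $G_K$ on $T_p$. Fix a finite set $S$ of primes containing those that ramify in $K$ or lie below a place of bad reduction. The phrase `for large $p$' refers to a bound depending only on $X$, $K$ and $i$. We use the following facts.
\begin{enumerate}
\item[(F1)] The group $\Het^i(\Xb,\Q_p/\Z_p(i))$ contains $V_p/T_p$, with quotient the torsion subgroup of $\Het^{i+1}(\Xb,\Z_p(i))$. By comparison with singular cohomology, this quotient is finite, and trivial for large $p$.
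\item[(F2)] At a finite place $u$ not above $S\cup\{p\}$ the representation $\rho_p$ is unramified. The characteristic polynomial of the arithmetic Frobenius $\mathrm{Fr}_u$ has integer coefficients and is independent of $p$, and its roots have absolute value $(Nu)^{i/2}$ \cite[3.3.9]{Deligne}.
\item[(F3)] There is $n_0\geq1$, independent of $p$, such that $\rho_p(\sigma)^{n_0}$ is unipotent for all $\sigma$ in an inertia subgroup not above $p$ \cite[Proposition 6.3.2]{Berthelot}.
\item[(F4)] At places above $p$ the representation $V_p$ is Hodge--Tate with weights in $[0,i]$, and it is crystalline if $p\notin S$ \cite{Faltings2,Tsuji}.
\end{enumerate}
For large $p$ and each $v\mid p$ we choose an embedding $\overline K\to\overline\Q_p$ inducing $v$. It identifies an inertia subgroup $I_v\subset G_K$ with $I$ and makes $T_p$ an FL lattice. The next lemma is the determinant argument from Faltings's proof of the Shafarevich conjecture \cite{Faltings1}.

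\begin{lem}\label{lem:average}
Let $p$ be large and let $W\neq0$ be a $G_K$-subquotient of $T_p/pT_p$. Denote by $m_v$ the arithmetic mean of the tame weights of $W$ at $v\mid p$. Then
\[
\sum_{v\mid p}\frac{[K_v:\Q_p]}{[K:\Q]}\,m_v=\frac i2.
\]
\end{lem}

\begin{proof}
Put $n=\dim W$ and $s=\sum_v[K_v:\Q_p]\,nm_v$, an integer between $0$ and $ib[K:\Q]$. The character $(\det W)^{n_0}$ is unramified at the finite places not above $p$ by (F3), and it equals $\bar\chi_p^{\,n_0nm_v}$ on $I_v$. View it as an idele class character and restrict it to the ideles of $\Q$. The restriction agrees with $\bar\chi_p^{\,n_0s}$ on $\widehat\Z^\times$, hence everywhere. Evaluating at a fixed prime $\ell\notin S$, we get
\[
\prod_{u\mid\ell}\det(\mathrm{Fr}_u\,|\,W)^{n_0}=\ell^{n_0s}\quad\text{in }\F_p.
\]
By (F2), the left side is the reduction at a prime above $p$ of an algebraic integer $\beta$ of absolute value $\ell^{n_0n[K:\Q]i/2}$. Both $\beta$ and $s$ lie in finite sets independent of $p$ and $W$. For large $p$ we must therefore have $\beta=\ell^{n_0s}$, and so $s=n[K:\Q]i/2$.
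\end{proof}

\section{Proof of Theorem \ref{thm:bounds}}\label{sec:bounds}

We keep the notation of the previous section and let $L|K$ be a Galois extension. We identify supernatural numbers with closed ideals of $\widehat\Z$. If $e\in\widehat\Z$ is divisible by $e_p(L|K)$, then $\sigma^e\in G_L$ for every $\sigma$ in an inertia subgroup above $p$. Such a $\sigma$ also satisfies $\chi_\ell(\sigma)=1$ for $\ell\neq p$. Thus a product of such powers $\sigma^e$ lies in $G_{L^\cyc}$ as soon as it is killed by $\chi_p$.

We begin with the tame part. Put $f:=\operatorname{lcm}(1,\dots,b)$.

\begin{prop}\label{prop:tame}
There is an integer $c_1\geq1$, depending only on $i$ and $b$, with the following property. Let $p$ be large, and let $W$ be an irreducible $G_K$-subquotient of $T_p/pT_p$ on which $G_{L^\Kum}$ acts trivially. For $d\mid f$ consider the condition
\begin{equation}
\Phi_d(p)\nmid c_1\,e_p(L|K)\,w_b(L).\tag{$*_d$}
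\end{equation}
\begin{enumerate}
\item If $(*_d)$ holds for all $d\in\{1,2,4,\dots\}$ with $d\leq b$, then $i$ is even.
\item If $(*_d)$ holds for all $d\mid f$, then all tame weights of $W$ at all $v\mid p$ equal $i/2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $W'$ be an irreducible constituent of $W\otimes\overline\F_p$, and let $\Gamma\supset A$ be the images of $G_K$ and $G_{L^\cyc}$ in $\GL(W')$. The subgroup $A$ is abelian and normal. By Clifford's theorem it acts diagonally, through at most $b$ characters that all have the same order $N$. By Lemma \ref{lem:kummer}, if $\lambda$ is one of these characters, then so is $\lambda^{\chi(h)}$ for each $h\in G_L$. Hence $[L(\mu_N):L]\leq b$, and $N$ divides $w_b(L)$.

The image $B$ of $G_{L(\mu_N)}$ is normal in $\Gamma$. Its commutators lie in $A$, and $A$ is central in $B$ by Lemma \ref{lem:kummer}. So $B$ preserves each eigenspace of $A$, and a commutator acts there as a scalar of determinant $1$. With $n:=b!$ we get $[g^n,g']=[g,g']^n=1$ for $g,g'\in B$. Thus $n$-th powers are central in $B$.

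Choose $t\in I$ mapping to a topological generator of the tame quotient. Replacing $t$ by its prime-to-$p$ part, we may assume $\chi_p(t)^{p-1}=1$. Let $t_v\in I_v$ correspond to $t$, let $e\in\widehat\Z$ generate the ideal $e_p(L|K)$, and let $g_v\in\Gamma$ be the image of $t_v^{en^2}$. Since $t_v^{en}\in G_{L(\mu_N)}$, the $g_v$ and all their $\Gamma$-conjugates lie in the center of $B$. The quotient of any two of these elements lies in $A$, because $\chi(t_v)$ does not depend on $v$. So they all have the same $N$-th power. By Schur's lemma, $g_v^N$ is a scalar independent of $v$. Moreover $g_v^{p-1}\in A$, so the $(p-1)$-st power of this scalar is $1$.

Put $\gamma:=\theta_f(t)$, a generator of $\F_{p^f}^\times$. Each eigenvalue of $t_v$ on $W'$ has the form $\gamma^{P(p)}$, where the coefficients of $P=\sum_{l=0}^{f-1}a_lx^l$ list periodically the tame weights of a composition factor of $W|_{I_v}$. Every composition factor arises in this way, since the constituents of $W\otimes\overline\F_p$ are Frobenius twists of $W'$. Let $P$ and $P'$ be two such polynomials, possibly attached to different places, and put $e':=en^2N$. We have shown that
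\[
p^f-1\ \text{ divides }\ e'Q(p)\qquad\text{for }Q=P-P'\text{ and for }Q=(x-1)P.
\]
These $Q$ have degree at most $f$ and coefficients in $[-i,i]$. Let $c_0$ be the absolute value of the product of all nonzero resultants $\operatorname{Res}(\Phi_d,Q)$, where $d\mid f$ and $Q\in\Z[x]$ satisfies these bounds. Set $c_1:=c_0n^2$. If $\Phi_d\nmid Q$, then $c_0$ lies in the ideal $(\Phi_d,Q)$ of $\Z[x]$, and so $\Phi_d(p)$ divides $c_0e'$. Therefore $(*_d)$ implies that $\Phi_d$ divides both $P-P'$ and $(x-1)P$.

For $d=1$ this says that the mean weight $P(1)/f$ is the same for all composition factors at all places above $p$. By Lemma \ref{lem:average} we get $P(1)=if/2$.

In case (1), let $f_2$ be the largest power of $2$ dividing $f$, so that $f_2\leq b$. Then $(x^{f_2}-1)/(x-1)$ divides $P$ in $\Z[x]$. Hence $f_2$ divides $P(1)=if/2$, and $i$ is even. In case (2), $P$ is divisible by $(x^f-1)/(x-1)$, so all its coefficients equal $P(1)/f=i/2$.
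\end{proof}

We turn to the wild part, where $p$ is arbitrary. Put $\mathbf p:=p$ for odd $p$ and $\mathbf p:=4$ for $p=2$. Let $G'\subset G_K$ be an open normal subgroup acting trivially on $T_p/\mathbf pT_p$ and on $\mu_{\mathbf p}$. Define $\Lambda\subset\End(T_p)\oplus\Z_p$ as the $\Z_p$-span of the pairs
\[
(Y_\sigma,y_\sigma):=\mathbf p^{-1}\bigl(\log\rho_p(\sigma),\,\log\chi_p(\sigma)\bigr),
\]
where $\sigma$ runs over the elements of $G'$ lying in some inertia subgroup above $p$. Put $\Lambda^0:=\{Y:(Y,0)\in\Lambda\}$ and
\[
\mathcal D:=\bigl\{ZY-YZ-zY:\ (Z,z)\in\Lambda,\ Y\in\Lambda^0\bigr\}\subset\End(T_p).
\]
These sets depend on $G'$ but not on $L$, and they are stable under conjugation by $G_K$.

\begin{lem}\label{lem:commutator}
Suppose that the exponent of $p$ in $e_p(L|K)$ is at most $a$, and put $q:=\mathbf pp^a$. For every $D\in\mathcal D$ there is $\tau\in G_{L^\Kum}$ with $\rho_p(\tau)\equiv1+q^2D$ modulo $q^3/2$.
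\end{lem}

\begin{proof}
Choose $e\in\widehat\Z$ divisible by $e_p(L|K)$ and with $p$-component $p^a$. Let $D=ZY-YZ-zY$, write $(Z,z)=\sum\kappa_l(Y_{\sigma_l},y_{\sigma_l})$, and lift the $\kappa_l$ to $\widehat\Z$. The element $h:=\prod\sigma_l^{e\kappa_l}$ lies in $G_L$. It satisfies $\chi_p(h)=\exp(qz)$ and $\rho_p(h)\equiv1+qZ$ modulo $q^2/2$. In the same way $(Y,0)$ gives $g\in G_{L^\cyc}$ with $\rho_p(g)\equiv1+qY$ modulo $q^2/2$. Modulo $q^3/2$ we then have
\[
\rho_p(hgh^{-1}g^{-1})\equiv1+q^2(ZY-YZ),\qquad\rho_p(g)^{1-\chi_p(h)}\equiv1-q^2zY.
\]
Since $\rho_p(g)$ lies in a pro-$p$ group, Lemma \ref{lem:kummer} shows that $\tau:=hgh^{-1}g^{-\chi(h)}$ has the required properties.
\end{proof}

\begin{lem}\label{lem:linear}
Let $U\neq0$ be a subquotient of $V_p$ or of $T_p/pT_p$ that is stable under $G_K$ and $\Lambda$ and is killed by $\mathcal D$. In the second case assume that $p>b$ and that $z$ is a unit for some $(Z,z)\in\Lambda$. Then there are a nonzero $G_K$-stable subspace $W\subset U$ and $Z_0\in\End(W)$ with irreducible minimal polynomial such that $Z|_W=zZ_0$ for all $(Z,z)\in\Lambda$.
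\end{lem}

\begin{proof}
Choose $(Z_1,z_1)\in\Lambda$ with $z_1$ of minimal valuation. Then $z_1$ is nonzero in the field of coefficients, and $\Lambda=\Z_p(Z_1,z_1)\oplus\Lambda^0$. As $\mathcal D$ kills $U$, the elements of $\Lambda^0$ commute on $U$, and each of them maps the generalized eigenspace of $Z_1$ for $\lambda$ into the one for $\lambda+z_1$. The scalars $\lambda,\lambda+z_1,\dots,\lambda+bz_1$ are distinct, so they are not all eigenvalues. Hence the elements of $\Lambda^0$ are nilpotent on $U$, and their common kernel $U_0$ is nonzero.

The space $U_0$ is stable under $G_K$ and $Z_1$, and $(Z,z)$ acts on it as $zZ_0$ with $Z_0:=Z_1/z_1$. For $g\in G_K$ we have $gZ_1g^{-1}-Z_1\in\Lambda^0$, so $Z_0$ commutes with $G_K$ on $U_0$. Take for $W$ the kernel of $Q(Z_0)$ on $U_0$, where $Q$ is an irreducible factor of the minimal polynomial of $Z_0$.
\end{proof}

\begin{prop}\label{prop:Qp}
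Let $U\subset V_p$ be the common kernel of the elements of $\mathcal D$. All Hodge--Tate weights of $U$ at all places above $p$ equal $i/2$. In particular, $U=0$ if $i$ is odd.
\end{prop}

\begin{proof}
The space $U$ is $G_K$-stable, and $\Lambda$ preserves every $G_K$-stable subspace of $V_p$. Let $W$ be an irreducible subquotient of $U$. By Lemma \ref{lem:linear}, at each $v\mid p$ the Lie algebra of the image of inertia on $W\oplus\Q_p(1)$ is spanned by one and the same element $(Z_0,1)$. By Sen's theorem $Z_0$ is the Hodge--Tate operator of $W$ at $v$. Its minimal polynomial is irreducible over $\Q_p$, so it is multiplication by an integer $m$.

The character $\det W\cdot\chi_p^{-m\dim W}:G_K\to\Z_p^\times$ therefore has finite order on the inertia subgroups above $p$. By (F3) it also has finite order on the other inertia subgroups. By class field theory it has finite order, and (F2) gives $m=i/2$.
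\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
We may assume $j=i$. Put $M:=(V_p/T_p)^{G_{L^\Kum}}$, which is a $G_K$-module because $L^\Kum|K$ is Galois. If $p$ is large and $H_p\neq0$, then by (F1) $M[p]$ is a nonzero submodule of $T_p/pT_p$. So Proposition \ref{prop:tame} (1) gives assertion (2) for large $p$, with $c$ any multiple of $c_1$. For the remaining primes it suffices to make $c$ divisible by $p-1$.

By (F1), assertion (1) follows from two claims. First, for each $p$ the group $M$ is killed by $p^{2a}$ times a constant independent of $L$. Second, for large $p$ it is killed by $p^{2a+2}$.

For the first claim fix any $G'$ as above. By Proposition \ref{prop:Qp}, finitely many elements of $\mathcal D$ have no common kernel. So there is $\nu\geq1$ such that for each $x\in T_p\setminus pT_p$ some $D\in\mathcal D$ satisfies $Dx\notin p^\nu T_p$. Apply Lemma \ref{lem:commutator} with $a+\nu$ in place of $a$, so that $p^\nu$ divides $q/2$. It gives $\tau\in G_{L^\Kum}$ with $(\tau-1)x\notin q^2p^\nu T_p$. Thus the class of $p^{-k}x$ can lie in $M$ only if $p^k$ divides $q^2p^\nu=\mathbf p^2p^{2a+3\nu}$.

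For the second claim let $p$ be large, and suppose that $M$ has an element of order $p^{2a+3}$. Let $U\subset T_p/pT_p$ consist of the reductions of those $x\in T_p$ for which the class of $p^{-2a-3}x$ lies in $M$. This is a nonzero $G_K$-stable subspace. Let $T'\subset T_p$ be its preimage, and take for $G'$ the subgroup acting trivially on $T_p/pT_p$, $T'/pT'$ and $\mu_p$. Then $\Lambda$ preserves $T'$, hence also $U$. By Lemma \ref{lem:commutator} with $q=p^{a+1}$, every element of $\mathcal D$ kills $U$.

In view of Proposition \ref{prop:local} (1) we may apply Lemma \ref{lem:linear} and obtain $W$ and $Z_0$. By Proposition \ref{prop:local} (2), every tame weight of $W$ at every $v\mid p$ is an eigenvalue of $Z_0$. The minimal polynomial of $Z_0$ is irreducible over $\F_p$ and the weights lie in $[0,i]$, so they are all equal to the same integer. By Lemma \ref{lem:average} this integer is $i/2$, which is impossible for odd $i$.
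\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{sec:main}

We need to control roots of unity and to pass from algebraic to finitely generated extensions.

\begin{lem}\label{lem:w}
If $L$ is mildly ramified, then $w_b(L)$ is finite for every $b\geq1$.
\end{lem}

\begin{proof}
Suppose $[L(\mu_{\ell^k}):L]\leq b$ for a prime $\ell$ and some $k\geq1$. An inertia subgroup of $G_\Q$ at $\ell$ surjects onto $(\Z/\ell^k\Z)^\times$, so the exponent of the latter group divides $b!\,e_\ell(L)$. Condition (R2) for $d=1$ leaves finitely many possibilities for $\ell$, and for each of them (R1) bounds $k$.
\end{proof}

\begin{lem}\label{lem:special}
Let $F$ be finitely generated over a field $L$ of characteristic $0$, and let $X$ be smooth and proper over $F$. After replacing $L$ and $F$ by finite extensions, there are a smooth proper variety $X_0$ over $L$ and a continuous section $\iota:G_L\to G_F$ of the restriction map such that:
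\begin{enumerate}
\item $\Het^i(\Xb,\Q/\Z(j))$, viewed as a $G_L$-module via $\iota$, is isomorphic to $\Het^i(\Xb_0,\Q/\Z(j))$;
\item $\iota(G_{L^\Kum})\subset G_{F^\Kum}$;
\item $G_{F\overline L}$ acts on $\Het^i(\Xb,\Q/\Z(j))$ through a topologically finitely generated quotient.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $X$ is the generic fiber of a smooth proper family over a smooth geometrically connected $L$-variety $B$ with a rational point $s$. Let $X_0$ be the fiber at $s$. The action of $G_F$ on cohomology factors through $\pi_1(B)$, which gives (3).

Local parameters at $s$ embed $F$ in $\widehat F:=L((t_1))\cdots((t_n))$. An algebraic closure of $\widehat F$ is the union of the fields $L'((t_1^{1/N}))\cdots((t_n^{1/N}))$ with $L'|L$ finite and $N\geq1$. Letting $G_L$ act on coefficients defines $\iota$. The composite $G_L\to G_F\to\pi_1(B)$ is the section given by $s$, so (1) follows from smooth and proper base change.

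Every element of $\widehat F^\times$ is the product of an element of $L^\times$, a monomial in the $t_l$, and an element having roots of all orders in $\widehat F$. All its roots are therefore fixed by $\iota(G_{L^\Kum})$, which gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Enlarging $F$ by an algebraic extension only enlarges the group of invariants. By Lemma \ref{lem:special} we may therefore assume that $F=L$ is mildly ramified, and also that it is Galois over $\Q$. Then $X$ descends to a number field $K\subset L$, and $e_p(L|K)$ divides $e_p(L)$. We may assume $b\geq1$.

By (R1) and Theorem \ref{thm:bounds} (1), each $H_p$ has finite exponent, and so it is finite by (F1). If $H_p\neq0$, then Theorem \ref{thm:bounds} (2) gives
\[
\Phi_d(p)/\gcd(\Phi_d(p),e_p(L))\leq c\,w_b(L)
\]
for one of finitely many $d\in\{1,2,4,\dots\}$. The right side is finite by Lemma \ref{lem:w}. By (R2) the inequality holds for only finitely many $p$.
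\end{proof}

\section{Proof of Theorem \ref{thm:even}}\label{sec:even}

We first treat varieties over number fields.

\begin{prop}\label{prop:even}
Let $L|\Q$ be a Galois extension whose group has finite exponent $e$, and let $X$ be smooth and proper over a number field $K\subset L$. Then $G_K$ acts on $\Het^{2r}(\Xb,\Q/\Z(r))^{G_{L^\Kum}}$ through a finite quotient.
\end{prop}

\begin{proof}
We may assume that $i:=2r$ and $b$ are positive, and we use the notation of Sections \ref{sec:lemmas} and \ref{sec:bounds}. In this proof `large' may also depend on $L$. Let $M_p$ be the $p$-primary part of the group in question, and let $\Gamma_p$ be the image of $G_K$ in $\Aut(M_p)$.

We first show that each $\Gamma_p$ is finite. Put $U:=V_p^{G_{L^\Kum}}$. Letting $a$ tend to infinity in Lemma \ref{lem:commutator} shows that $\mathcal D$ kills $U$. By Proposition \ref{prop:Qp} and Sen's theorem, the inertia subgroups above $p$ act on $U(-r)$ through finite quotients. The image $\Gamma$ of $G_K$ in $\GL(U(-r))$ is a compact $p$-adic Lie group. The image of $G_L$ in $\Gamma$ is metabelian, and it is open because the quotient has finite exponent. So the Lie algebra of $\Gamma$ is solvable.

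If $\Gamma$ were infinite, some open subgroup would therefore surject onto $\Z_p$. This would give a $\Z_p$-extension of a number field unramified above $p$, which does not exist. Hence $\Gamma$ is finite. By (F1) the image of $U(-r)$ has finite index in $M_p$. Every element of $M_p$ has open stabilizer, so $\Gamma_p$ is finite too.

It remains to find one open subgroup of $G_K$ that acts trivially on $M_p$ for all large $p$. For such $p$ we have $M_p(r)\subset V_p/T_p$. Since $e_p(L|K)$ divides $e$ and $w_b(L)$ is finite, the conditions $(*_d)$ hold for all $d\mid f$. By Proposition \ref{prop:tame} (2), all tame weights of the modules $M_p(r)[p^k]$ equal $r$. Lemma \ref{lem:oneweight} then shows that $M_p$ is unramified above $p$. Hence $M_p$ is unramified outside $S$.

Let $\Delta_p$ be the quotient of $\Gamma_p$ by the image of $G_L$. It is killed by $e$, so for $p>e$ it has order prime to $p$ and is a quotient of a subgroup of $\GL_b(\F_p)$. A minimal subgroup surjecting onto $\Delta_p$ also has order prime to $p$, because the kernel lies in its Frattini subgroup. By Jordan's theorem it contains a diagonalizable subgroup of index bounded in terms of $b$. As the latter is generated by $b$ elements, the order of $\Delta_p$ is bounded in terms of $b$ and $e$. By Hermite's theorem there is a finite extension $K_1|K$ such that $G_{K_1}$ maps trivially to $\Delta_p$ for all large $p$. The image of $G_{K_1}$ in $\Gamma_p$ is then metabelian.

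The abelianization of this image corresponds to an abelian extension of $K_1$ unramified at the finite places outside $S$. Its inertia group at a place $u$ above $S$ is a quotient of the group of local units at $u$, so it has order prime to $p$ for large $p$. By (F3) it is then killed by $n_0$. By class field theory all these abelian extensions lie in a single finite extension $K_2|K_1$. So $G_{K_2}$ has abelian image in $\Gamma_p$ for large $p$. Repeating this argument over $K_2$ gives a finite extension $K_3|K_2$ such that $G_{K_3}$ has trivial image in $\Gamma_p$ for large $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
We must show that $G_F$ acts on $M:=\Het^{2r}(\Xb,\Q/\Z(r))^{G_{F^\Kum}}$ through a finite quotient; the fixed field of the kernel is then the required $F_1$. For this we may replace $L$ and $F$ by finite extensions, and so use Lemma \ref{lem:special}. By parts (1) and (2) of that lemma, $M$ embeds in $\Het^{2r}(\Xb_0,\Q/\Z(r))^{G_{L^\Kum}}$. Applying Proposition \ref{prop:even} to $\widetilde L$ and a model of $X_0$ over a number field, we find a finite extension $L'|L$ such that $\iota(G_{L'})$ acts trivially on $M$.

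Since $G_{F\overline L}\subset G_{F^\cyc}$, Lemma \ref{lem:kummer} shows that the image of $G_{F\overline L}$ in $\Aut(M)$ is abelian and is killed by $\chi(h)-1$ for all $h\in G_{L'}$. It is thus killed by the number of roots of unity in $L'$, which is finite by Lemma \ref{lem:w}. Being topologically finitely generated, this image is finite. We conclude because $G_{F\overline L}\cdot\iota(G_{L'})$ is open in $G_F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tate}]
With $F_1$ as in Theorem \ref{thm:even}, the cokernel of $\mathrm{cl}_{F^\Kum}$ is a quotient of that of $\mathrm{cl}_{F_1}$. This gives one implication.

For the other, let $F'|F$ be finite and $M|F'$ Galois. Suppose that some $N\geq1$ multiplies $\Het^{2r}(\Xb,\Q/\Z(r))^{G_{F'}}$ into the image of $\mathrm{cl}_M$. We claim that $\mathrm{cl}_{F'}$ has finite cokernel. Indeed, the classes of cycles on $X_M$ form a finitely generated subgroup of singular cohomology. So $\mathrm{cl}_M$ has the same image as $\mathrm{cl}_{F''}$ for some finite Galois subextension $F''|F'$. Taking traces shows that the cokernel of $\mathrm{cl}_{F'}$ is killed by $N[F'':F']$, and hence it is finite. The case $M=F^\Kum$ gives the second implication.

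Finally, let $r=1$. By the Kummer sequence the cokernel of $\mathrm{cl}_{\overline F}$ is $\operatorname{Br}(\Xb)$. For abelian varieties and K3 surfaces over fields finitely generated over $\Q$, Skorobogatov and Zarhin \cite[Theorems 1.1 and 1.2]{SZ} proved that $\operatorname{Br}(\Xb)^{G_{F'}}$ is finite. So the claim applies with $M=\overline F$.
\end{proof}

\section{Proofs of Proposition \ref{prop:sharp} and Corollary \ref{cor:growth}}

Our examples come from complex multiplication \cite{ST}. Let $A$ be an abelian variety with CM by the ring of integers $\mathcal O$ of a CM field of degree $2\dim A$. Over a sufficiently large finite Galois extension $K|\Q$ it has good reduction everywhere, and $G_K$ acts on $A[p]$ through a character $\psi_p:G_K\to(\mathcal O/p)^\times$. This character is unramified outside $p$. Its product with its complex conjugate is $\bar\chi_p$.

Let $\mathcal P$ be a set of primes. For $p\in\mathcal P$ let $\eta_p$ be a power of $\psi_p$ that is killed by an integer $n_p$, and let $L|K$ be the extension cut out by all the $\eta_p$. Each conjugate over $\Q$ of the field cut out by $\eta_p$ is abelian over $K$, of exponent dividing $n_p$, and unramified outside $p$. Hence
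\begin{equation}\label{eq:ep}
e_p(L)\mid n_p\,e_p(K)\quad\text{for }p\in\mathcal P,\qquad e_p(L)=e_p(K)\quad\text{for }p\notin\mathcal P.
\end{equation}
We shall also use that if $\mu_N\subset L$, then every abelian extension of $L$ of exponent dividing $N$ lies in $L^\Kum$. Let $E$ be the elliptic curve $y^2=x^3+x$, which has CM by $\Z[\sqrt{-1}]$.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(1) Choose $N$ such that $\Psi(x)\geq2x/N$ for arbitrarily large $x$. For large $x$ the interval $[x,2x]$ contains a prime congruent to $1$ modulo $4N$. So the set $\mathcal P$ of primes $p\equiv1\pmod{4N}$ with $\Psi(p)\geq p/N$ is infinite. Take $A=E$, $K\supset\mu_{4N}$ and $\eta_p=\psi_p^N$. As $\psi_p$ takes values in $\F_p^\times\times\F_p^\times$, we may take $n_p=(p-1)/N$, and \eqref{eq:ep} gives the required bounds. On $G_L$ the character $\psi_p$ is killed by $N$. Thus $E[p]\subset E(L^\Kum)$ for all $p\in\mathcal P$.

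(2) Fix $p$. The field $L=\Q(\sqrt{-1},E[p],\mu_{p^\infty})$ satisfies (R2), and it satisfies (R1) at all primes other than $p$. The extension $L(E[p^\infty])|L$ is abelian and pro-$p$, so it lies in $L^\Kum$.

Next note that $\gcd(\Phi_d(p),\Phi_{d'}(p))\leq2$ for distinct $d,d'\in\{1,2,4,\dots\}$. So the field constructed in (1), say for $\Psi(x)=x$, satisfies (R1) and satisfies (R2) for all $d\neq1$.

Now let $d\geq2$ be a power of $2$, and choose a prime $\ell\equiv d+1\pmod{2d}$. Since $(\ell-1)/d$ is odd, the subfield of degree $d$ of $\Q(\mu_\ell)$ is a cyclic CM field. Let $A$ have CM by its ring of integers, and assume $\sqrt{-1}\in K$. Let $\mathcal P$ be the infinite set of primes $p\equiv3\pmod4$ that are inert in the CM field. For $p\in\mathcal P$ the character $\psi_p$ takes values in $\F_{p^d}^\times$ and satisfies $\psi_p^{p^{d/2}+1}=\bar\chi_p$. Take
\[
\eta_p=\psi_p^{p^{d/2}-1},\qquad n_p=p^{d/2}+1=\Phi_d(p).
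\]
By \eqref{eq:ep}, the resulting field $L$ satisfies (R1), and it satisfies (R2) for all $d'\neq d$. On $G_L$ we have $\psi_p^2=\bar\chi_p$. As $(p-1)/2$ is odd, $\psi_p|_{G_L}$ is the product of a power of $\bar\chi_p$ and a character killed by $4$. Hence $A[p]\subset A(L^\Kum)$ for all $p\in\mathcal P$.

(3) Let $K=\Q(\sqrt{-1})$, let $p$ be odd, and put $L=K(E[p^{a+1}])$. Its Galois group over $K$ embeds in $(\Z[\sqrt{-1}]/p^{a+1})^\times$, so the exponent of $p$ in $e_p(L|K)$ is at most $a$. The extension $L(E[p^{2a+2}])|L$ is abelian of exponent dividing $p^{a+1}$, and $\mu_{p^{a+1}}\subset L$ by the Weil pairing. So $E(L^\Kum)$ has a point of order $p^{2a+2}$. This holds for every odd $p$, in particular for those not dividing $c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:growth}]
Put $w=w_b(L)$. The group $\Gal(L(\mu_w)|L)$ is killed by $b!$ and has index at most $[L:\Q]$ in $(\Z/w\Z)^\times$. If $w$ has $k$ distinct prime factors, it follows that $\#(\Z/w\Z)^\times\leq2(b!)^k[L:\Q]$. Since $\#(\Z/w\Z)^\times/(b!)^k\gg w^{1/2}$, we get $w\ll n^2$.

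As $e_p(L|K)$ divides $n$, Theorem \ref{thm:bounds} (2) shows that $H_p=0$ unless $\Phi_d(p)$ divides $m:=cnw\ll n^3$ for some power of two $d\leq b$. Such primes are at most $m+1$, and their number is at most $b$ times the number of divisors of $m$. For each of them, Theorem \ref{thm:bounds} (1) and (F1) give $\log\#H_p\ll\log n$. The upper bound now follows from the classical bound $m^{O(1/\log\log m)}$ for the number of divisors.

For the lower bound take $K=\Q(\sqrt{-1})$ and $L=K(\mu_m)$, with $m$ to be chosen. Then $E[p]\subset E(L^\Kum)$ for every prime $p\equiv1\pmod4$ with $p-1\mid m$. Since $[L:K]\leq m$, it suffices to find $C'>0$ and, for each large $x$, an integer $m\leq x$ admitting at least $x^{C'/\log\log x}$ such primes. We use Prachar's pigeonhole argument, as refined in \cite{APR,AGP}.

By \cite[(0.3) and \S2]{AGP}, for large $x$ there is a set of boundedly many integers, each exceeding $\log x$, with the following property. If $q\leq x^{1/4}$ is divisible by none of them, then there are $\gg x^{3/4}/\log x$ primes $p\leq qx^{3/4}$ with $p\equiv1\pmod q$. Let $Q$ be the product of the odd primes up to $\frac15\log x$, with boundedly many omitted so that no exceptional integer divides $4Q$. Then $4Q\leq x^{1/4}$, and $Q$ has at least $x^{2C'/\log\log x}$ divisors for a suitable absolute constant $C'>0$.

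For each divisor $\delta$ of $Q$, there are $\gg x^{3/4}/\log x$ positive integers $k\leq x^{3/4}$ such that $4\delta k+1$ is prime. Hence a single $k$ works for at least $x^{C'/\log\log x}$ divisors $\delta$, and $m=4kQ$ is as required.
\end{proof}

\end{document}
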